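\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\title{The Inverse Spectral Density Problem for Weighted Graphs\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral density of the normalized adjacency matrix of a graph can be estimated to Wasserstein-1 error $\eps$ in time $2^{O(1/\eps)}$ (Cohen-Steiner et al., KDD 2018), and a recent line of lower bounds shows that this is optimal. The estimate is a list of numbers, which need not be the spectrum of any graph. We ask what it costs to return a \emph{graph} with approximately the right spectral density. By compactness, a number of vertices depending only on $\eps$ suffices.

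We prove that this number eventually exceeds every computable function of $1/\eps$, even if the input is a simple regular graph and the output may have arbitrary nonnegative real weights. Consequently, it is undecidable whether a given distribution is close to the spectral density of some graph, weighted or not. In matrix terms, the dimension-free approximate form of the symmetric nonnegative inverse eigenvalue problem is undecidable. So is the question whether an integer polynomial $p$ satisfies $\tr p(N)\ge0$ for all symmetric doubly stochastic matrices $N$. The main ingredient is a rigidity theorem: an eigenvalue distribution alone can force an arbitrary nonnegative symmetric matrix of norm at most one to encode permutations with prescribed statistics. We combine it with the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick.
\end{abstract}

\section{Introduction}

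Let $G$ be an undirected graph with nonnegative edge weights, adjacency matrix $A_G$ and degree matrix $D_G$, and let $N_G=D_G^{-1/2}A_GD_G^{-1/2}$. The \emph{spectral density} of a symmetric matrix $X$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is
\[
\rho_X=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.
\]
In \emph{spectral density estimation (SDE)}, one looks for a distribution within Wasserstein-1 distance $\eps$ of $\rho_{N_G}$. We abbreviate $W_1(\rho_X,\rho_{X'})$ to $W_1(X,X')$; the two matrices may have different orders. We call a matrix a \emph{nonnegative contraction} if it is symmetric, has nonnegative entries, and has operator norm at most $1$. Every $N_G$ is one, and so is every symmetric doubly stochastic matrix.

\paragraph{The complexity of SDE}
Cohen-Steiner, Kong, Sohler and Valiant \cite{CKSV} solved SDE in time $2^{O(1/\eps)}$, whatever the size of $G$. Jin, Musco, Sidford and Singh \cite{JMSS} matched this bound for algorithms that observe non-adaptive random walks on weighted graphs. Peng, Wang, Yang and Yang \cite{PWYY}, whose paper is our starting point, proved a $2^{\Omega(\eps^{-1/6})}$ bound for unweighted graphs in the same model. Li, Liao and Yang \cite{LLY} then obtained $2^{\Omega(1/\eps)}$ for unweighted graphs and adaptive queries.

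Each of these lower bounds has to build graphs with suitable spectral densities, and each uses a special family: cycles, Cartesian products, or quotients of the hypercube. Behind this lies the \emph{inverse problem}.
\begin{quote}
\emph{Which distributions are, up to error $\eps$, spectral densities of graphs, and how large a graph is needed to realize one?}
\end{quote}
The question also has an algorithmic form. Call an SDE algorithm \emph{proper} if it writes down a graph $H$ with $W_1(N_H,N_G)\le\eps$, that is, a small model of the input network. The distributions on $[-1,1]$ form a compact space, so for each $\eps$ finitely many graphs form an $\eps/3$-net of all spectral densities of graphs. Running the algorithm of \cite{CKSV} with error $\eps/3$ and returning the nearest member of the net solves proper SDE with $2^{O(1/\eps)}$ queries. The size of the output depends only on $\eps$, but this argument gives no bound on it.

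\paragraph{Our contribution}
We show that there is no computable bound.

\begin{theorem}\label{thm:main}
For every computable function $F:\mathbb N\to\mathbb N$ there is $\eps_0>0$ with the following property. For every $0<\eps<\eps_0$ there is a simple unweighted regular graph $G$, of degree at most $1/\eps$, such that every nonnegative contraction $N$ with $W_1(N,N_G)\le\eps$ has order greater than $F(\lceil1/\eps\rceil)$.
\end{theorem}

Thus SDE takes exponential time, while the time needed for proper SDE is not bounded by any computable function of $\eps$. This holds in every access model, and even if the output may carry arbitrary nonnegative real weights. The obstruction is nonnegativity: if negative entries were allowed, a diagonal matrix of order $O(1/\eps)$ would do.

It follows that the spectral densities of graphs have no effective description, either by a membership test or by linear inequalities.

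\begin{theorem}\label{thm:undecidable}
Let $\cC$ be any class of nonnegative contractions that contains $N_G$ for every simple regular graph $G$ of positive degree.
\begin{enumerate}[label=(\alph*)]
\item No algorithm, given a rational $\eps>0$ and a distribution $\mu$ on $[-1,1]$ with finitely many rational atoms of rational mass, distinguishes the case that $W_1(\rho_N,\mu)\le\eps$ for some $N\in\cC$ from the case that $W_1(\rho_N,\mu)>2\eps$ for all $N\in\cC$.
\item No algorithm decides, given $p\in\mathbb Z[x]$, whether $\tr p(N)\ge0$ for all $N\in\cC$.
\end{enumerate}
\end{theorem}

For example, $\cC$ may be given by all unweighted graphs, all weighted graphs, all symmetric doubly stochastic matrices, or all nonnegative contractions. In the last case, (a) is the symmetric nonnegative inverse eigenvalue problem with the Perron root bounded by $1$, the order left free, and an error allowed.

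Both theorems come from a rigidity statement. A finite \emph{action} $\pi$ of a finite set $S$ of generators assigns to each generator a permutation of one nonempty finite set. For a word $w$ in the generators and their inverses, $\fix_\pi(w)$ is the fraction of points fixed by the permutation $\pi(w)$.

\begin{theorem}[Spectral densities encode permutations]\label{thm:encode}
From $S$, a finite set $\cW$ of words and a rational $\delta>0$, one can compute an integer $d$ and a rational $\eps>0$ such that the following holds. For every finite action $\pi$ of $S$ there is a simple $d$-regular graph $G$ such that, whenever a nonnegative contraction $N$ of order $n$ has $W_1(N,N_G)\le\eps$, some action $\pi'$ on at most $n$ points satisfies
\[
|\fix_{\pi'}(w)-\fix_\pi(w)|\le\delta\qquad\text{for all }w\in\cW .
\]
\end{theorem}

Theorem~\ref{thm:encode} is the new ingredient, and its proof uses only standard tools. The source of undecidability is the theorem on permutations behind the refutation of the Aldous--Lyons conjecture \cite{BCLV,BCV}, which we use as a black box.

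\subsection{Technical overview}

The moments of a spectral density count closed walks. If the competing matrix $N$ were known to come from a sparse graph with a few given edge weights, we could hope to read off its structure from these counts. But $N$ is arbitrary. It may be dense, its entries vary continuously, and loops or heavy edges can imitate the eigenvalues of a complicated subgraph. Most of our work goes into \emph{forcing discreteness from the spectrum}.

\paragraph{Our approach.}
We pass through \emph{pairs} $(M,B)$ of symmetric matrices with $|B_{xy}|\le M_{xy}$, for which both spectra are prescribed. The hard instance is built in four stages, and the analysis undoes them in reverse order.
\begin{enumerate}
\item The action is encoded in a weighted cover of a fixed graph. Among graphs with the same edge weights, in the same proportions, the spectrum forces such a cover and determines the numbers $\fix_\pi(w)$.
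\item Every vertex is replaced by a large clique, and the edges become a weak weighted matching $Y$ on the clique vertices. The matrix $M$ contains the cliques and the matching, while $B$ contains only the cliques. In a competitor, the spectrum of $B$ prevents the clique edges from being weakened, so the perturbation $Y$ is essentially nonnegative. The bound on the top eigenvalue then limits the sum of the entries of $Y$, while the small eigenvalues reveal its nuclear norm. The two quantities agree, and this can happen only for a matching. The weights of a matching are its eigenvalues, so the weights are forced as well.
\item Every index is replaced by a triangle that is positive in $M$ and negative in $B$. These triangles remain forced after a multiple of the identity is added to both matrices. This lets us make $B$ positive semidefinite.
\item A double cover places the spectrum of $M$ near $1$ and that of $B$ near $-1$, and a pseudorandom blow-up removes the weights. From a competitor $N$ we recover a pair by compressing a high power of $N$. This is where $B\succeq0$ is needed.
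\end{enumerate}

\paragraph{Remark}
The degree of our hard instances grows with $1/\eps$. We do not determine whether Theorem~\ref{thm:main}, with arbitrary nonnegative contractions as competitors, holds for inputs of one fixed degree.

\subsection{Related work}

SDE algorithms with running time linear in the number of vertices and polynomial in $1/\eps$ appear in \cite{BKM,JKMSS}. Replacing a graph by a smaller one with similar spectral properties is studied as graph coarsening \cite{LV,JLJ}, where the guarantees concern selected eigenvalues and eigenvectors.

The nonnegative inverse eigenvalue problem is surveyed in \cite{JMPP}. For a fixed order it is decidable by quantifier elimination, and Borobia and Canogar \cite{BC} showed that its real version is NP-hard. When symmetry is dropped and arbitrarily many zero eigenvalues may be added, Boyle and Handelman \cite{BH} characterized the spectra of primitive matrices by the Perron condition and positivity of traces. Undecidability is known for inequalities between homomorphism densities \cite{HN} and for inequalities involving products of traces of symmetric matrices \cite{ABDR,DS}. Theorem~\ref{thm:undecidable}(b) concerns a single trace of a single matrix. Without entrywise nonnegativity it would only ask whether $p\ge0$ on $[-1,1]$.

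The closest earlier work is \cite{BCLV,BCV}. Alon observed by compactness that the neighborhood statistics of a bounded-degree graph can be approximated by a graph of bounded size (see \cite{Lov}), and explicit bounds are known for graphs of high girth \cite{FPS}. The results of \cite{BCLV,BCV} imply that no computable bound holds in general. There the small graph has bounded degree and must reproduce all neighborhood statistics. In Theorem~\ref{thm:main} it is an arbitrary weighted graph and must reproduce only one distribution on the line.

Two of our tools are borrowed. The double cover in Stage 4 is a weighted form of the $2$-lift of Bilu and Linial \cite{BL}. Lemma~\ref{lem:round} uses the radial projection and isotropy of spectral embeddings, as in the work of Lee, Oveis Gharan and Trevisan \cite{LOT}.

\section{Preliminaries}\label{sec:pre}

We write $\|X\|$, $\|X\|_F$ and $\|X\|_*$ for the operator, Frobenius and nuclear norms, and $|X|_1=\sum_{x,y}|X_{xy}|$. For symmetric $X$, the matrices $X_+,X_-\succeq0$ are its spectral positive and negative parts. A \emph{test function} is a $1$-Lipschitz function $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$. We use the following standard facts freely; (i) is Kantorovich duality, and the others can be found in or read off from \cite{Bha}.

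\begin{fact}\label{fact:basic}
Let $X,X'$ be symmetric matrices and $\varphi$ a test function.
\begin{enumerate}[label=(\roman*),nosep]
\item $W_1(X,X')$ is the supremum of $|\int\varphi\,d\rho_X-\int\varphi\,d\rho_{X'}|$ over all test functions.
\item If the orders agree, then $|\tr\varphi(X)-\tr\varphi(X')|\le\|X-X'\|_*\le|X-X'|_1$.
\item The nuclear norms of disjoint diagonal blocks of $X$ sum to at most $\|X\|_*$.
\item If $U$ has orthonormal columns, then $\tr\varphi(UXU^\top)=\tr\varphi(X)$.
\end{enumerate}
\end{fact}

All our estimates are effective. Every implied constant, and every threshold hidden in the words ``sufficiently small'', can be computed from the parameters on which it is said to depend. None depends on the order of a matrix or on an action.

\subsection{Pairs and networks}

\begin{definition}[Pair]
A \emph{pair} $(M,B)$ consists of a nonnegative contraction $M$ and a symmetric matrix $B$ of the same order with $|B_{xy}|\le M_{xy}$ for all $x,y$. Two pairs $(M,B)$ and $(M',B')$ are \emph{$\gamma$-close} if $W_1(M,M')\le\gamma$ and $W_1(B,B')\le\gamma$.
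\end{definition}

By the Perron--Frobenius theorem, $\|B\|\le1$ in every pair. Also, a symmetric $M$ with nonnegative entries is a contraction if $M\preceq I$, or if $Mv=v$ for some positive vector $v$.

\begin{definition}[Network]
Let $\cA\subset(0,1]$ be a finite set of rationals. A \emph{network over $\cA$} is a finite multigraph with edge weights in $\cA$ and all weighted degrees at most $1$. Loops are allowed. Every edge has two half-edges, so a loop of weight $\alpha$ adds $2\alpha$ to the degree and to the diagonal entry of its vertex. We use the same letter for a network and its weighted adjacency matrix. Two networks $C,C'$ are \emph{$\gamma$-close} if $W_1(C,C')\le\gamma$ and, for each $\alpha\in\cA$, their numbers of edges of weight $\alpha$ per vertex differ by at most $\gamma$.
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:deferred}. Their constants are absolute.

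\begin{lemma}[Rounding a projection]\label{lem:round}
Let $T$ be a nonnegative contraction and $R$ an orthogonal projection of rank $k\ge1$ with $\|T-R\|_*\le\gamma k$, where $\gamma>0$ is sufficiently small. Then there is a matrix $H$ with nonnegative entries and orthonormal columns such that $\|HH^\top-R\|_*=O(\gamma^{1/6}k)$.
\end{lemma}

\begin{lemma}[Repairing a diagonal]\label{lem:repair}
Let $(M,B)$ be a pair and $0<\gamma\le1$. Let $M',B'$ be symmetric of order $n$, with $W_1(M',M)\le\gamma$ and $W_1(B',B)\le\gamma$. Suppose that
\[
M'\preceq I,\qquad |B'_{xy}|\le M'_{xy}\ \ (x\ne y),\qquad \sum_x\bigl(|B'_{xx}|-M'_{xx}\bigr)_+\le\gamma n .
\]
Then some pair of order $n$ is $O(\sqrt\gamma)$-close to $(M,B)$.
\end{lemma}

\subsection{Subgroup tests}

For our purposes, a \emph{subgroup test} consists of a finite set $S$ of generators, a finite set $K$ of words, and a rational-valued function $\Psi:2^K\to[0,1]$. In a finite action of $S$, the \emph{pattern} of a point is the set of words in $K$ that fix it. The \emph{value} of the action is the average of $\Psi$ over the patterns of its points. (In \cite{BCLV} a test is a distribution over finitely many Boolean challenges, and $\Psi$ is their average.)

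\begin{theorem}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}; Bowen, Chapman and Vidick \cite{BCV}]\label{thm:bclv}
From a Turing machine $\cM$ one can compute a subgroup test and a rational $\vartheta>0$ such that the following holds. If $\cM$ halts, some finite action has value $1$. If $\cM$ does not halt, every finite action has value at most $1-\vartheta$.
\end{theorem}

\section{The hard instances}\label{sec:hard}

Fix nonempty $S$ and $\cW$, and an action $\pi$ on a set $X$. We compose permutations from left to right. The construction has an integer parameter $q$ and rational parameters $\zeta,t,s,\tau\in(0,1)$. They are chosen in Section~\ref{sec:together}, independently of $\pi$.

\paragraph{Stage 1: the network $C$.}
By appending copies of $gg^{-1}$ for some $g\in S$, we may assume that the words in $\cW$ have distinct positive lengths, and that the longest is less than twice the shortest.

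Let $\Gamma_{0}$ consist of one oriented $4$-cycle for each generator, glued at a common vertex. A word $w\in\cW$ traces a closed walk $p_0p_1\cdots p_\ell$ from this vertex, where $\ell=\ell_w=4|w|$. For each $w$, add a new cycle $y_0y_1\cdots y_{\ell-1}$, called the \emph{cycle of $w$}, together with all edges $y_ip_i$ and $y_ip_{i+1}$. Call the resulting simple graph $\Gamma_1$. Subdivide each edge of $\Gamma_1$ once to get $\Gamma$. Then $\Gamma$ is connected and has girth $6$, and its hexagons correspond to the triangles of $\Gamma_1$. An edge of $\Gamma$ is \emph{heavy} if it comes from the cycle of a word, and \emph{light} otherwise.

Put $\omega=1/(10|E(\Gamma)|)$. Choose rational weights $\alpha_e\in(\omega,(1+\zeta)\omega)$ for the heavy edges and $\alpha_e\in(\zeta\omega/2,\zeta\omega)$ for the light edges. We require them to be \emph{generic}: the numbers $1$ and $\alpha_e$, $e\in E(\Gamma)$, satisfy no nontrivial integer relation with coefficients of absolute value at most $4/(\zeta\omega)$. This excludes finitely many hyperplanes, so such weights can be found by search. For a vertex $a$, let $b_a=1-\sum_{e\ni a}\alpha_e>4/5$. The numbers $\alpha_e$ and $b_a/2$ are all distinct, and they form the set $\cA$.

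\begin{definition}[Cover]
Assign a permutation $h_{aa'}$ of a finite set $X'$ of \emph{sheets} to each oriented edge $aa'$ of $\Gamma$, with $h_{a'a}=h_{aa'}^{-1}$. The resulting \emph{cover} is the network on $V(\Gamma)\times X'$ in which $(a,x)$ has a loop of weight $b_a/2$ and, for each edge $e=aa'$, an edge of weight $\alpha_e$ to $(a',h_{aa'}(x))$. The \emph{holonomy} of a walk in $\Gamma$ is the product of the permutations along it. Walks in $\Gamma_1$ are regarded as walks in $\Gamma$.
\end{definition}

In $\Gamma_0$, put $\pi(g)$ on the first edge of the $4$-cycle of $g$ and the identity on the other three. The map that fixes $\Gamma_0$ and sends each $y_i$ to $p_i$ takes every edge of $\Gamma_1$ to an edge or a vertex of $\Gamma_0$. Give each edge of $\Gamma_1$ the permutation of its image, or the identity if the image is a vertex. Put this permutation on one half of the subdivided edge and the identity on the other. Let $C$ be the resulting cover, and $m$ its number of vertices. All weighted degrees of $C$ equal $1$. The cycle of $w$ has holonomy $\pi(w)$. Since $\Gamma_0$ has no triangles, every triangle of $\Gamma_1$ maps onto an edge or a vertex, and so has trivial holonomy.

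\paragraph{Stage 2: the pair $(M_1,B_1)$.}
Let $q\ge1/\min\cA$. Replace each vertex of $C$ by a block of $q$ indices, and assign its half-edges to distinct indices of the block. Let $J$ be the block diagonal matrix whose blocks are all ones. If an edge of weight $\alpha$ occupies the indices $x$ and $y$, set
\[
(Y_*)_{xy}=(Y_*)_{yx}=\alpha\cdot\frac{q^2+t}{q^2+qt\alpha}=\alpha\,(1+O(t)).
\]
All other entries of $Y_*$ are zero, so $Y_*$ is a weighted matching. With $\Lambda=q-1+t/q$, define
\[
M_1=\frac{J-I+tY_*}{\Lambda},\qquad B_1=\frac{J-I}{\Lambda}.
\]
Let $v_x=1+t\alpha/q$ if $x$ carries a half-edge of weight $\alpha$, and $v_x=1$ otherwise. The entries of $v$ sum to $q+t/q$ on each block, and the choice of $Y_*$ gives $(J+tY_*)v=(q+t/q)v$. So $M_1v=v$, and $(M_1,B_1)$ is a pair in which both diagonals are zero.

\paragraph{Stage 3: the pair $(M_2,B_2)$.}
Let $\1\in\mathbb R^3$ be the all-ones vector, and define
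\[
M_2=\frac{2I+(I+\frac s3M_1)\otimes\1\1^\top}{5+s},\qquad
B_2=\frac{4I-(I+\frac s3B_1)\otimes\1\1^\top}{5+s}.
\]
Then $M_2$ dominates $B_2$ entrywise in absolute value and fixes $v\otimes\1$, so this is a pair. Moreover $B_2\succeq0$, because $3+s\le4$.

\paragraph{Stage 4: the graph $G$.}
Let $1/\tau$ be an even integer, and put $\eta=\tau^{12}$ and $r=\tau^{-11}$. Let $m_2$ be the order of $M_2$. Define $M_\eta=(1-\eta)I+\eta M_2$, $B_\eta=(1-\eta)I+\eta B_2$, and
\[
N_0=\frac12\begin{pmatrix}M_\eta-B_\eta&M_\eta+B_\eta\\ M_\eta+B_\eta&M_\eta-B_\eta\end{pmatrix}.
\]
This matrix has nonnegative entries and fixes a positive vector. Its eigenvalues are those of $M_\eta$, which lie in $[1-2\eta,1]$, and those of $-B_\eta$, which lie in $[-1,-1+\eta]$. The entries of $N_0$ and of its fixed vector belong to a finite set of rationals that is computable from the parameters. The following lemma, proved in Appendix~\ref{app:deferred}, completes the construction.

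\begin{lemma}[Removing the weights]\label{lem:unweighted}
From the parameters one can compute an integer $d$ and a rational $\kappa>0$ such that there is a simple $d$-regular graph $G$ with $m_2\ge\kappa|V(G)|$ and the following property. The eigenvalues of $N_G$ are those of $N_0$, together with further eigenvalues whose fourth powers sum to at most $\eta m_2$.
\end{lemma}

\section{From a nonnegative contraction to a network}\label{sec:rigid}

In this section we undo Stages 4, 3 and 2.

\subsection{Undoing Stage 4}

\begin{lemma}\label{lem:stage4}
Let $\tau$ be sufficiently small. If $N$ is a nonnegative contraction of order $n$ with $W_1(N,N_G)\le\kappa\eta/r$, then some pair of order at most $n$ is $O(\sqrt\tau)$-close to $(M_2,B_2)$. The constants are absolute.
\end{lemma}

\begin{proof}
Put $\nu=nm_2/|V(G)|\ge\kappa n$. If $f$ is $r$-Lipschitz and $|f(x)|\le x^4$ on $[-1,1]$, then Lemma~\ref{lem:unweighted} gives
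\begin{equation}\label{eq:transfer}
\frac{\tr f(N)}{\nu}=\frac{\tr f(N_0)}{m_2}+O(\eta).
\end{equation}
In particular, $\tr(N^4-N^6)=O(\eta\nu)$. Let $P_+$ and $P_-$ be the spectral projections of $N$ for $(1/2,1]$ and $[-1,-1/2)$. Comparing each eigenvalue's contribution with $x^4-x^6$, we get
\[
\|N^4-(P_++P_-)\|_*,\quad \|N^5-(P_+-P_-)\|_*,\quad \|P_\pm N^r-(N_\pm)^r\|_*\ =\ O(\eta\nu).
\]
By \eqref{eq:transfer} for $x^4$ and $x^5$, both $P_+$ and $P_-$ have rank $(1+O(\eta))\nu$.

For the rest of the proof, $\approx$ means equality up to $O(\eta^{1/6}\nu)=O(\tau^2\nu)$, in nuclear norm for matrices. Lemma~\ref{lem:round}, applied to $N^4$, gives a matrix $H$ with nonnegative orthonormal columns $h_1,\dots,h_k$ and $HH^\top\approx P_++P_-$. In particular $k\approx2\nu$.

The matrix $A=H^\top N^5H$ is a nonnegative contraction, and $HAH^\top\approx P_+-P_-$. Hence $\tr A\approx0$ and $\sum_{i,j}A_{ij}^2\approx k$. Since $\sum_{i,j}A_{ij}=\1^\top A\1\le k$ and $0\le A_{ij}\le1$, it follows that $\sum_{i,j}A_{ij}(1-A_{ij})\approx0$. Let $\Sigma$ be the $0/1$ matrix marking the off-diagonal entries of $A$ that exceed $3/4$. Each row of $A$ has Euclidean norm at most $1$, so $\Sigma$ is a matching. Also
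\[
|A-\Sigma|_1\le\tr A+4\sum_{i,j}A_{ij}(1-A_{ij})\approx0 .
\]
Thus $\tr\Sigma^2\approx k$, which means that $\Sigma^2\approx I$.

Let $U_\pm$ have one column $(h_i\pm h_j)/\sqrt2$ for each edge $ij$ of the matching. There are $\approx\nu$ such edges, and $U_\pm U_\pm^\top=\frac12H(\Sigma^2\pm\Sigma)H^\top\approx P_\pm$. Define
\[
\widetilde M=U_+^\top N^rU_+,\qquad \widetilde B=U_-^\top N^rU_- .
\]
Since $N^r$ and the $h_i$ have nonnegative entries, $(\widetilde M,\widetilde B)$ is a pair. We have $U_+\widetilde MU_+^\top\approx(N_+)^r$ and $U_-\widetilde BU_-^\top\approx(N_-)^r$. Applying \eqref{eq:transfer} to $f(x)=\varphi((x_\pm)^r)$, for all test functions $\varphi$, gives
\[
W_1(\widetilde M,M_\eta^r)=O(\tau^2),\qquad W_1(\widetilde B,B_\eta^r)=O(\tau^2).
\]
On $[-1,1]$ we have $(1+\eta(x-1))^r=1+\tau(x-1)+O(\tau^2)$. So the matrices $M'=I+(\widetilde M-I)/\tau$ and $B'=I+(\widetilde B-I)/\tau$ satisfy $W_1(M',M_2)=O(\tau)$ and $W_1(B',B_2)=O(\tau)$. They also satisfy $M'\preceq I$, $|B'_{xy}|\le M'_{xy}$ for $x\ne y$, and $B'_{xx}\le M'_{xx}$. Finally, because $B_2\succeq0$,
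\[
\sum_x\bigl(|B'_{xx}|-M'_{xx}\bigr)_+\le\sum_x\bigl(|B'_{xx}|-B'_{xx}\bigr)\le2\tr B'_-=O(\tau\nu).
\]
Lemma~\ref{lem:repair} finishes the proof.
\end{proof}

\subsection{Weakly coupled cliques}

Stages 3 and 2 are both undone with the help of one lemma. Fix a block size $q\ge3$. Let $\1\in\mathbb R^q$ be the all-ones vector, and let the columns of $V_0$ be an orthonormal basis of $\1^\perp$. For $k$ blocks, put
\[
J_k=I_k\otimes\1\1^\top,\qquad U=I_k\otimes q^{-1/2}\1,\qquad V=I_k\otimes V_0 .
\]
For a symmetric matrix $Y$ of order $qk$, write $\overline Y=U^\top YU$ and $Y^\circ=V^\top YV$.

\begin{lemma}\label{lem:cliques}
Let $t>0$ be sufficiently small in terms of $q$. Let $Y_*,Z_*$ be symmetric matrices of order $qm$ and norm at most $2$. Let $A,A'$ be symmetric matrices of order $n$ and norm at most $4q$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $|A'_{xy}|\le A_{xy}$ for $x\neq y$, and $A_{xx}+A'_{xx}\ge2$ for all $x$;
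\item $A\preceq(q+t)I$;
\item $W_1(A,J_m+tY_*)\le t^2$ and $W_1(A',J_m+tZ_*)\le t^2$.
\end{enumerate}
Then, after reordering the indices and conjugating $A'$ by a diagonal sign matrix, $A$ and $A'$ have leading principal submatrices $J_k+tY$ and $J_k+tZ$, with $k\ge1$, for which
\[
W_1(\overline Y,\overline{Y_*}),\quad W_1(Y^\circ,Y_*^\circ),\quad W_1(\overline Z,\overline{Z_*}),\quad W_1(Z^\circ,Z_*^\circ)\ =\ O_q(t^{1/3}).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $q$. By (c),
\[
\tr A=n+O(tn),\qquad\|A^2-qA\|_*=O(tn),\qquad\tr A_-=O(tn),
\]
and the same holds for $A'$.

\emph{The diagonals.} For vectors indexed by $x$, let $\approx$ denote equality up to $O(tn)$ in $\ell_1$ norm. Put $a_x=A_{xx}$ and $a'_x=A'_{xx}$. The numbers $a_x+a'_x-2$ are nonnegative and sum to $O(tn)$, so $a_x+a'_x\approx2$. Since $(A^2)_{xx}\approx qa_x$, and likewise for $A'$,
\[
\Delta_x:=\sum_{y\ne x}\bigl(A_{xy}^2-(A'_{xy})^2\bigr)\approx(a_x-a'_x)(q-a_x-a'_x)\approx2(q-2)(a_x-1).
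\]
The left side is nonnegative, and the right side sums to $O(tn)$. Therefore $\Delta_x\approx0$ and $a_x\approx a'_x\approx1$.

\emph{The other entries.} We now know that $\sum_{x\ne y}A_{xy}^2=(q-1)n+O(tn)$. By (b), $\sum_{x\ne y}A_{xy}\le(q-1)n+O(tn)$. Hence
\begin{equation}\label{eq:zeroone}
\sum_{x\ne y}A_{xy}(1-A_{xy})\le O(tn).
\end{equation}
Because $A_+$ and $A_-$ are positive semidefinite, $A_{xy}\le1+\xi_x+\xi_y$, where $\xi_x=|a_x-1|+(A_-)_{xx}\approx0$. So the negative terms in \eqref{eq:zeroone} have total size at most $\sum_{x,y}A_{xy}^2(\xi_x+\xi_y)=O(tn)$, and
\[
\sum_{x\ne y}A_{xy}\,|1-A_{xy}|=O(tn).
\]
Let $Q_{xy}=1$ if $x=y$ or $A_{xy}\ge1/2$, and $Q_{xy}=0$ otherwise. Then $|A-Q|_1=O(tn)$, and $Q$ has $O(1)$ nonzero entries per row. Obtain $Q'$ by giving each off-diagonal $1$ of $Q$ the sign of $A'_{xy}$, with zero counted as positive. Where $Q_{xy}=0$ we have $|A'_{xy}|\le A_{xy}$. At the other off-diagonal positions, $0\le A_{xy}-|A'_{xy}|\le2(A_{xy}^2-(A'_{xy})^2)$. Thus $|A'-Q'|_1=O(tn)$ too.

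\emph{The cliques.} The integer matrix $(Q')^2-qQ'$ has norm $O(1)$ and nuclear norm $O(tn)$. Its squared Frobenius norm is then $O(tn)$, so it has $O(tn)$ nonzero entries. Hence, for all but $O(tn)$ indices $x$, its rows vanish at every $y$ with $Q_{xy}=1$. For such $x$ and $y$, rows $x$ and $y$ of $Q'$ have exactly $q$ nonzero entries each and inner product $qQ'_{xy}$. So row $y$ equals $Q'_{xy}$ times row $x$. The support of row $x$ is therefore a component of $Q$ of size $q$, on which $Q'_{yz}=Q'_{xy}Q'_{xz}$. Conjugating by signs makes $Q'$ all ones on these components. Let $J$ be all ones on these components and zero elsewhere. Then $|A-J|_1$ and $|A'-J|_1$ are $O(tn)$.

\emph{The perturbation.} Keep those components in which every row of $A-J$ and of $A'-J$ has $\ell_1$ norm at most $t^{2/3}$. Their number $k$ satisfies $qk=n-O(t^{1/3}n)>0$. They define $Y$ and $Z$. Extend $U$ and $V$ by zero rows, and put $E=A-J$, $\Pi=J/q$ and $p(x)=x(x-q)/(qt)$. Then
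\[
p(A)=\frac{\Pi E+E\Pi-E}{t}+\frac{E^2}{qt}.
\]
We have $\Pi U=U$ and $\Pi V=0$. The last term is positive semidefinite, and its trace over the kept indices is at most $t^{1/3}n$. So, up to $O(t^{1/3}n)$ in nuclear norm,
\[
\overline Y=U^\top p(A)U,\qquad Y^\circ=-V^\top p(A)V,\qquad UU^\top=A/q,\qquad VV^\top=I-A/q .
\]
The function $p$ is $O(1/t)$-Lipschitz on $[-4q,4q]$, and $|p|\le3$ on the spectrum of $J_m+tY_*$. By (c), $p(A)$ is the sum of a matrix of norm at most $3$ and a matrix of nuclear norm $O(tn)$. We may therefore substitute the last two approximations into $UU^\top p(A)UU^\top$ and $VV^\top p(A)VV^\top$. For every test function $\varphi$ this gives
\begin{align*}
\tfrac1n\tr\varphi(\overline Y)&=\int\varphi\bigl((x/q)^2p(x)\bigr)\,d\rho_A(x)+O(t^{1/3}),\\
\tfrac1n\tr\varphi(Y^\circ)&=\int\varphi\bigl(-(1-x/q)^2p(x)\bigr)\,d\rho_A(x)+O(t^{1/3}).
\end{align*}
The same formulas hold for $J_m+tY_*$ with all blocks kept, since there $\|E\|\le2t$. The integrands are $O(1/t)$-Lipschitz, so by (c) the integrals for the two matrices differ by $O(t)$. They are $O(1)$, so replacing $n$ by $qk$ costs $O(t^{1/3})$. This proves the bounds for $Y$. The proof for $Z$ is identical.
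\end{proof}

\subsection{Undoing Stage 3}

\begin{lemma}\label{lem:stage3}
Let $s$ be sufficiently small. If a pair $(M',B')$ of order $n$ is $(s^2/6)$-close to $(M_2,B_2)$, then some pair of order at most $n$ is $O(s^{1/6})$-close to $(M_1,B_1)$. The constants are absolute.
\end{lemma}

\begin{proof}
Put $A=(5+s)M'-2I$ and $A'=4I-(5+s)B'$. These satisfy the hypotheses of Lemma~\ref{lem:cliques} with block size $3$, with $s$ in place of $t$, and with $\frac13M_1\otimes\1\1^\top$ and $\frac13B_1\otimes\1\1^\top$ in place of $Y_*$ and $Z_*$. We obtain $Y$ and $Z$ with
\[
W_1(\overline Y,M_1),\ W_1(\overline Z,B_1)=O(s^{1/3}),\qquad \|Y^\circ\|_*,\ \|Z^\circ\|_*=O(s^{1/3}k).
\]
Hypothesis (b) gives $\overline Y\preceq I$, and (a) gives $|\overline Z_{uu'}|\le\overline Y_{uu'}$ for distinct blocks $u,u'$.

Let $e_u$ and $e'_u$ be the traces of the $u$-th diagonal blocks of $Y^\circ$ and $Z^\circ$. Then $\sum_u(|e_u|+|e'_u|)=O(s^{1/3}k)$. The $u$-th diagonal block of $Y$ has trace $\overline Y_{uu}+e_u$, and its off-diagonal entries sum to $2\overline Y_{uu}-e_u$. The same holds for $Z$. Inside a block, (a) gives $Y_{xx}+Z_{xx}\ge0$, and $Y_{xy}\ge Z_{xy}$ for $x\ne y$. Summing,
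\[
\overline Y_{uu}+\overline Z_{uu}\ge-e_u-e'_u,\qquad \overline Y_{uu}-\overline Z_{uu}\ge\tfrac12(e_u-e'_u).
\]
So $|\overline Z_{uu}|\le\overline Y_{uu}+|e_u|+|e'_u|$, and Lemma~\ref{lem:repair} applies to $\overline Y$ and $\overline Z$.
\end{proof}

\subsection{Undoing Stage 2}

This is the step in which the weights become discrete.

\begin{lemma}\label{lem:stage2}
Let $t$ be sufficiently small in terms of $q$. If a pair $(M',B')$ of order $n$ is $(t^2/q)$-close to $(M_1,B_1)$, then some network over $\cA$ with at most $n$ vertices is $O(q^{-1/4})$-close to $C$. The implied constant depends only on $\cA$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cliques} to $A=\Lambda M'+I$ and $A'=\Lambda B'+I$, with the matching $Y_*$ of Stage 2 and with $Z_*=0$. Put $\beta=q^{-1/2}$, and take $t$ so small that every quantity $O_q(t^{1/3})$ below is at most $\beta$. Constants without a subscript depend only on $\cA$. Let $K=q\overline Y$. Its entries are the sums of the blocks of $Y$. Since $A\preceq(q+t/q)I$, we have $K\preceq I$.

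\emph{The matrix $Y$ is almost nonnegative.} Since $\tr Y_*=0$, we have $\tr Y=\tr\overline Y+\tr Y^\circ=O_q(t^{1/3}k)$. Since $(M',B')$ is a pair, $|Z_{xx}|\le Y_{xx}$. So the diagonals of $Y$ and $Z$ have $\ell_1$ norm $O_q(t^{1/3}k)$. If $x\ne y$ lie in one block, the difference of the corresponding coordinate vectors is in the range of $V$. Hence $|Z_{xx}+Z_{yy}-2Z_{xy}|$ is at most twice the norm of that diagonal block of $Z^\circ$. As $\|Z^\circ\|_*=O_q(t^{1/3}k)$, the entries of $Z$ inside blocks have total absolute value $O_q(t^{1/3}k)$. Now $Y_{xy}\ge Z_{xy}$ inside blocks, and $Y_{xy}\ge0$ between blocks. So the negative entries of $Y$ have total size at most $\beta k$, and
\begin{equation}\label{eq:budget}
|Y|_1\le\1^\top K\1+2\beta k\le k+2\beta k .
\end{equation}

\emph{The spectrum of $Y$.} Every column of $UU^\top$ has Euclidean norm $\beta$. Expanding $Y$ entry by entry gives $\|UU^\top Y\|_*\le\beta|Y|_1$. Therefore $\|Y-VY^\circ V^\top\|_*\le2\beta|Y|_1=O(\beta k)$. In the same way, $Y_*$ differs from its compression by $O(\beta m)$. The nonzero eigenvalues of a weighted matching are its weights and their negatives. So the bound on $W_1(Y^\circ,Y_*^\circ)$ gives, for every test function $\varphi$,
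\begin{equation}\label{eq:weights}
\frac1k\tr\varphi(Y)=\frac1m\sum_{e\in E(C)}\bigl(\varphi(\alpha(e))+\varphi(-\alpha(e))\bigr)+O(\beta),
\end{equation}
where $\alpha(e)$ is the weight of $e$. All degrees of $C$ equal $1$, so $\varphi(x)=|x|$ yields
\begin{equation}\label{eq:nuclear}
\|Y\|_*\ge k-O(\beta k).
\end{equation}

\emph{The matrix $Y$ is almost a matching.} Let $\Omega$ be a symmetric orthogonal matrix with $\tr(\Omega Y)=\|Y\|_*$. By \eqref{eq:budget} and \eqref{eq:nuclear},
\[
\sum_{x,y}\bigl(|Y_{xy}|-\Omega_{xy}Y_{xy}\bigr)=O(\beta k),
\]
and every term is nonnegative. Keep only the off-diagonal entries of $Y$ with $Y_{xy}>0$ and $\Omega_{xy}>3/4$. This changes $Y$ by $O(\beta k)$ in the norm $|\cdot|_1$. What remains is a weighted matching, because a row of $\Omega$ has at most one entry above $3/4$. It still satisfies \eqref{eq:weights}.

Take $\varphi$ to be the distance to $\{0\}\cup\cA\cup(-\cA)$. Then \eqref{eq:weights} shows that rounding every weight to the nearest element of $\{0\}\cup\cA$ costs another $O(\beta k)$. So the rounded matching satisfies \eqref{eq:weights} as well. Taking $\varphi$ to be a narrow tent function at $\alpha\in\cA$ shows that its number of edges of weight $\alpha$, divided by $k$, is within $O(\beta)$ of the corresponding ratio for $C$. Contract each block to a vertex. We obtain a multigraph $C'$ with $|C'-K|_1=O(\beta k)$. Since $|q\overline{Y_*}-C|_1=O(tm)$, it has $W_1(C',C)=O(\beta)$.

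\emph{The degrees.} By \eqref{eq:budget} and \eqref{eq:nuclear}, $\1^\top(I-K)\1=O(\beta k)$. For a sign vector $z$, we have $z^\top(I-K)z\le k+|Y|_1=O(k)$. The Cauchy--Schwarz inequality for $I-K\succeq0$ then gives $z^\top(I-K)\1=O(\sqrt\beta k)$. So the weighted degrees $d_u$ of $C'$ satisfy $\sum_u|d_u-1|=O(\sqrt\beta k)$. They have a common denominator depending only on $\cA$, so $d_u>1$ implies $d_u=O(d_u-1)$. Delete all edges at vertices with $d_u>1$. This removes $O(\sqrt\beta k)$ edges and leaves the required network.
\end{proof}

\section{From a network to an action}\label{sec:cover}

It remains to undo Stage 1. Unless stated otherwise, constants in this section depend on $\Gamma$ and its weights.

\subsection{Recovering a cover}

\begin{lemma}\label{lem:cover}
Let $\gamma$ be sufficiently small. If a network $C'$ over $\cA$ with $n$ vertices is $\gamma$-close to $C$, then some cover $C''$ with at most $n$ sheets has $W_1(C'',C)=O(\gamma)$.
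\end{lemma}

\begin{proof}
The average weighted degree of $C'$ is $1-O(\gamma)$. The degrees are at most $1$ and have a fixed common denominator, so all but $O(\gamma n)$ of them equal $1$. Consider a vertex of degree $1$ that has $n_e$ half-edges of weight $\alpha_e$ and $n_a$ of weight $b_a/2$. Then
\[
\sum_{e=aa'}(2n_e-n_a-n_{a'})\alpha_e=2-\sum_an_a .
\]
Here $n_e\le2/(\zeta\omega)$ and $\sum_an_a\le2$. By genericity, $\sum_an_a=2$ and $2n_e=n_a+n_{a'}$ for every edge $e=aa'$. As $\Gamma$ is connected, all $n_a$ have the same parity. As it has more than two vertices, they are even. So the vertex has a \emph{type} $a$: it has two half-edges of weight $b_a/2$, one of weight $\alpha_e$ for each $e\ni a$, and no others. Counting the edges of weight $b_a/2$ shows that each type has $n_0+O(\gamma n)$ vertices, where $n_0=n/|V(\Gamma)|$.

The diagonal entry at a vertex of type $a$ is $b_a$ if its two half-edges of weight $b_a/2$ form a loop, and is $0$ otherwise. The first moments of $\rho_{C'}$ and $\rho_C$ differ by at most $\gamma$. So all but $O(\gamma n)$ vertices have a type and the corresponding loop. Call these vertices \emph{good}.

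Let $e=aa'$. An edge of weight $\alpha_e$ between good vertices joins types $a,a$, types $a',a'$, or types $a,a'$. If $x_e$ edges are of the first kind, then $x_e+O(\gamma n)$ are of the second and $n_0-2x_e+O(\gamma n)$ are of the third.

We bound $x_e$ using the fourth moment. Let $c_u=C'_{uu}$, and let $\sigma_j(u)$ be the sum of the $j$-th powers of the weights of the non-loop edges at $u$. Counting only those closed walks of length $4$ whose non-loop edges form a tree, we get
\[
\tr(C')^4\ge\sum_u\bigl(c_u^4+4c_u^2\sigma_2(u)+2\sigma_2(u)^2-\sigma_4(u)\bigr)+4\sum_{uu'}\alpha(uu')^2c_uc_{u'} ,
\]
where the last sum is over non-loop edges. For $C$ the same formula is an equality, since $\Gamma$ has girth $6$. The summand at a good vertex depends only on its type. Hence
\[
\frac{\tr(C')^4}{n}\ge\frac{\tr C^4}{m}+\frac4n\sum_{e=aa'}x_e\alpha_e^2(b_a-b_{a'})^2-O(\gamma).
\]
The $b_a$ are distinct, so $x_e=O(\gamma n)$ for every $e$.

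Thus, for each $e=aa'$, the edges of weight $\alpha_e$ match all but $O(\gamma n)$ good vertices of type $a$ to good vertices of type $a'$. Delete $O(\gamma n)$ vertices so that only good vertices remain, the same positive number of each type. Then complete these matchings arbitrarily. The result is a cover $C''$. We changed $O(\gamma n)$ vertices and edges, so $W_1(C'',C')=O(\gamma)$.
\end{proof}

\subsection{Reading off the fixed points}

\begin{lemma}\label{lem:action}
If a cover $C''$ has $W_1(C'',C)\le\gamma$, then some action $\pi'$ on its sheets satisfies
\[
|\fix_{\pi'}(w)-\fix_\pi(w)|\le c_\Gamma\zeta+O(\gamma)\qquad\text{for all }w\in\cW,
\]
where $c_\Gamma$ depends on $\Gamma$ but not on $\zeta$ or the weights.
\end{lemma}

\begin{proof}
Let $k$ be the number of sheets. For a closed walk $H$, let $\fix(H)$ be the fraction of sheets fixed by its holonomy. Let $\pi'(g)$ be the holonomy of the $4$-cycle of $g$, based at the common vertex.

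Consider closed walks of length $6$ in $\Gamma$ that may also stay in place. Such a walk has trivial holonomy unless it goes around a hexagon. Therefore
\[
\frac{\tr(C'')^6}{k}=c+12\sum_{\text{hexagons }H}\fix(H)\prod_{e\in H}\alpha_e ,
\]
with $c$ independent of the cover. In $C$ every hexagon has $\fix(H)=1$. So in $C''$ every triangle of $\Gamma_1$ fixes a $1-O(\gamma)$ fraction of the sheets.

Fix $w\in\cW$. Using the triangles $y_ip_{i+1}y_{i+1}$ and $p_iy_ip_{i+1}$, we see that the walks
\[
p_i\,y_i\,y_{i+1},\qquad p_i\,y_i\,p_{i+1}\,y_{i+1},\qquad p_i\,p_{i+1}\,y_{i+1}
\]
have holonomies that agree outside an $O(\gamma)$ fraction of the sheets. Apply this for $i=0,\dots,\ell_w-1$. It shows that the holonomy of the cycle of $w$ agrees with a conjugate of $\pi'(w)$ outside an $O(\gamma)$ fraction. So the fraction $\phi_w$ of sheets fixed by the cycle of $w$ is $\fix_{\pi'}(w)+O(\gamma)$.

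We now read $\phi_w$ from the spectrum. Let $\cL$ be the unweighted Laplacian of the spanning subgraph of $C''$ formed by the lifts of heavy edges. This subgraph consists of isolated vertices and cycles, and each cycle has length a multiple of some $2\ell_{w'}$. The matrix $(I-C'')/\omega$ is the Laplacian with edge weights $\alpha_e/\omega$, so it is within $2\zeta|E(\Gamma)|$ of $\cL$ in norm.

Put $f(x)=T_{2\ell_w}(1-x/2)$, where $T_j$ is the Chebyshev polynomial. An isolated vertex contributes $1$ to $\tr f(\cL)$. A cycle of length $L$ contributes $\sum_{i=1}^L\cos(2\pi i\cdot2\ell_w/L)$, which is $L$ if $L$ divides $2\ell_w$ and $0$ otherwise. The numbers $\ell_{w'}$ are distinct and their ratios are less than $2$. So the only cycles that contribute are the $k\phi_w$ lifts of the cycle of $w$ that close after one turn. Hence
\[
\frac1k\tr f\bigl((I-C'')/\omega\bigr)=c'+2\ell_w\phi_w+O_\Gamma(\zeta),
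\]
where $c'$ and the implied constant depend only on $\Gamma$. The same formula holds for $C$, with $\fix_\pi(w)$ in place of $\phi_w$. The two left sides differ by $O(\gamma)$.
\end{proof}

\section{Putting things together: Proofs of the main theorems}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:encode}]
We may assume that $S$ and $\cW$ are nonempty. Build $\Gamma$, and choose the parameters in the following order.
\begin{enumerate}[nosep]
\item Choose $\zeta$ with $c_\Gamma\zeta\le\delta/2$, and then the weights.
\item Choose $\gamma$ so that, by Lemmas~\ref{lem:cover} and~\ref{lem:action}, every network $\gamma$-close to $C$ gives an action with error at most $\delta$.
\item Choose $q$, and then $t$, so that Lemma~\ref{lem:stage2} gives a $\gamma$-close network.
\item Choose $s$ so that Lemma~\ref{lem:stage3} gives a $(t^2/q)$-close pair.
\item Choose $\tau$ so that Lemma~\ref{lem:stage4} gives an $(s^2/6)$-close pair.
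\item Take $d$ and $\kappa$ from Lemma~\ref{lem:unweighted}, and put $\eps=\kappa\eta/r$.
\end{enumerate}
Each choice is computable and independent of $\pi$. Given $N$, apply Lemmas~\ref{lem:stage4}, \ref{lem:stage3}, \ref{lem:stage2}, \ref{lem:cover} and~\ref{lem:action} in turn. None of them increases the size.
\end{proof}

The value of a subgroup test depends on the joint distribution of fixed points, while Theorem~\ref{thm:encode} controls one word at a time. A few extra generators close this gap.

\begin{lemma}\label{lem:patterns}
From a subgroup test $(S,K,\Psi)$ and a rational $\vartheta>0$, one can compute $S'\supseteq S$, a finite set $\cW$ of words and a rational $\delta>0$ with the following property. If the test has a finite action of value $1$, then there is a finite action $\pi$ of $S'$ such that every finite action $\pi'$ with $|\fix_{\pi'}-\fix_\pi|\le\delta$ on $\cW$, restricted to $S$, has value greater than $1-\vartheta$.
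\end{lemma}

\begin{proof}
Add a generator $f_P$ for each $P\subseteq K$. Consider the list of all the $f_P$ and, for each $w\in K$, the list consisting of $w$ and the $f_P$ with $w\in P$. Let $\cW$ contain the members of these lists and the product of each list.

Given an action of value $1$ on $X$, let $\pi$ act on $X\times\{0,1\}$ as follows. The old generators act on the first coordinate, and $f_P$ flips the second coordinate exactly over the points with pattern $P$. In each list, the supports of the members partition $X\times\{0,1\}$. So their densities sum to $1$, and the product has no fixed point.

In $\pi'$, the densities of the supports in a list sum to at most $1+O_K(\delta)$. Their union contains the support of the product, so it has density at least $1-\delta$. Hence all but an $O_K(\delta)$ fraction of the points are moved by exactly one member of each list. If such a point is moved by $f_P$, then $w$ fixes it if and only if $w\in P$, so its pattern is $P$. Each pattern thus has the same frequency in $\pi'$ as in $\pi$, up to $O_K(\delta)$. So the value of $\pi'$ is $1-O_K(\delta)$, and we take $\delta$ small enough.
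\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:bclv}, Lemma~\ref{lem:patterns} and Theorem~\ref{thm:encode}. From a machine $\cM$ we can compute its test, its gap $\vartheta$, and an integer $e(\cM)\ge\max(d,1/\eps)$. Call an action \emph{winning} for $\cM$ if its value exceeds $1-\vartheta$. If $\cM$ does not halt, there is no winning action. If $\cM$ halts, there is a simple regular graph $G_\cM$ of degree at most $e(\cM)$ such that every nonnegative contraction of order $n$ within distance $1/e(\cM)$ of $N_{G_\cM}$ gives a winning action on at most $n$ points.

We may assume that $F$ is nondecreasing. By Kleene's recursion theorem, there is a computable sequence of machines $\cM_1,\cM_2,\dots$ that behave as follows. Put $e_i=i+\max_{l\le i}e(\cM_l)$. The machine $\cM_j$ computes $e_{j+1}$ and examines all actions on at most $F(e_{j+1})$ points. It runs forever if one of them is winning for $\cM_j$, and halts otherwise.

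If $\cM_j$ ran forever, it would have found a winning action, which is impossible. So it halts, and no action on at most $F(e_{j+1})$ points is winning. Every nonnegative contraction within distance $1/e_j$ of $N_{G_{\cM_j}}$ therefore has order greater than $F(e_{j+1})$. Put $\eps_0=1/e_1$. Given $\eps<\eps_0$, choose $j$ with $e_j\le1/\eps<e_{j+1}$, and take $G=G_{\cM_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
In each part we show that an algorithm would let us compute, from a rational $\eps>0$, a finite list of nonnegative contractions such that every simple regular graph is within distance $5\eps$ of a member. The largest order in the list would then contradict Theorem~\ref{thm:main}. Note that the rational nonnegative contractions can be enumerated, and are dense among those of each order.

(a) Compute a finite $\eps$-net of the distributions on $[-1,1]$, consisting of valid inputs $\mu$. For each $\mu$, run the algorithm in parallel with a search for a rational nonnegative contraction at distance less than $3\eps$ from $\mu$. Stop when the algorithm answers ``far'' or the search succeeds. One of these must happen: either $\mu$ is more than $2\eps$ from every member of $\cC$, or the search has a solution. If $\mu$ is within $\eps$ of a regular graph, the answer cannot be ``far''. So the matrices found form the required list.

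(b) Compute rational polynomials $p_1,\dots,p_L$ such that every test function is within $\eps$ of one of them on $[-1,1]$. Using the algorithm and binary search, find rationals $c_i$ with
\[
c_i\le\inf_{N\in\cC}\int p_i\,d\rho_N\le c_i+\eps .
\]
Then search for rational nonnegative contractions $N_i$ with $\int p_i\,d\rho_{N_i}\le c_i+2\eps$. Let $G$ be a simple regular graph. By Kantorovich duality and the minimax theorem, the distance from $\rho_{N_G}$ to the convex hull of the $\rho_{N_i}$ is
\[
\sup_\varphi\,\min_i\Bigl(\int\varphi\,d\rho_{N_i}-\int\varphi\,d\rho_{N_G}\Bigr)\le4\eps .
\]
Every rational convex combination of the $\rho_{N_i}$ is the spectral density of a direct sum of copies of the $N_i$. A computable finite set of such combinations is an $\eps$-net of the convex hull, and gives the required list.
\end{proof}

\appendix

\section{Deferred proofs from Sections~\ref{sec:pre} and~\ref{sec:hard}}\label{app:deferred}

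\subsection{Proof of Lemma~\ref{lem:round}}

Write column $x$ of $R$ as $w_xu_x$, where $w_x\ge0$ and $u_x$ is a unit vector in the range of $R$. Put $c_{xy}=\langle u_x,u_y\rangle$. Then $R_{xy}=w_xw_yc_{xy}$ and $\sum_xw_x^2=k$. Coordinate $y$ of $u_x$ equals $w_yc_{xy}$, so
\begin{equation}\label{eq:isotropy}
\sum_yw_y^2c_{xy}^2=1\qquad\text{for every }x.
\end{equation}
Let $R'$ be the entrywise product of $R$ and $(c_{xy})$. The Schur product theorem, applied to $R$ and to $I-R$, gives $0\preceq R'\preceq I$. Since $T$ has nonnegative entries and $c^2\ge2c-1$,
\[
\tr(TR')\ge2\tr(TR)-w^\top Tw\ge k-2\gamma k .
\]
Hence $\tr(RR')\ge k-3\gamma k$. Equivalently,
\[
\sum_xw_x^2\sum_yw_y^2c_{xy}^2(1-c_{xy})\le3\gamma k .
\]
Put $\theta=\gamma^{1/3}$ and $S_x=\{y:c_{xy}\ge1-\theta\}$. Call $x$ \emph{central} if $\sum_{y\notin S_x}w_y^2c_{xy}^2\le\theta$. By the last display, the sum of $w_x^2$ over the non-central indices is at most $3\theta k$.

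Choose a maximal family of central indices whose sets $S_x$ are disjoint, and let $k'$ be its size. For every central $y$, the set $S_y$ meets $S_x$ for some chosen $x$. Then $\|u_x-u_y\|\le2\sqrt{2\theta}$, that is, $c_{xy}\ge1-4\theta$. By \eqref{eq:isotropy}, the indices $y$ related in this way to one $x$ have $\sum_yw_y^2\le(1-4\theta)^{-2}$. So $k'\ge(1-3\theta)(1-4\theta)^2k\ge(1-11\theta)k$.

For each chosen $x$, let $h_x$ be the restriction of $u_x$ to $S_x$, normalized. These vectors are nonnegative and have disjoint supports. Let them be the columns of $H$. We have $\|Rh_x\|^2\ge\langle h_x,u_x\rangle^2\ge1-\theta$. This gives $k'\le k/(1-\theta)$ and
\[
\|HH^\top-R\|_F^2\le k'+k-2(1-\theta)k'\le13\theta k .
\]
The difference has rank $O(k)$, so its nuclear norm is $O(\sqrt\theta\,k)$. \qed

\subsection{Proof of Lemma~\ref{lem:repair}}

At most $\sqrt\gamma n$ indices have $|B'_{xx}|-M'_{xx}>\sqrt\gamma$. Replace their rows and columns by zeros in both matrices. This preserves $M'\preceq I$. By the bounds on $W_1$, each of $M'$ and $B'$ is the sum of a matrix of norm at most $1$ and a matrix of nuclear norm at most $\gamma n$. So the replacement changes each by $O(\sqrt\gamma n)$ in nuclear norm. Now add $\sqrt\gamma I$ to the first matrix, and divide both by $1+\sqrt\gamma$. The result is a pair, and the spectral densities have moved by $O(\sqrt\gamma)$. \qed

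\subsection{Proof of Lemma~\ref{lem:unweighted}}

Scale the positive fixed vector $v$ of $N_0$ so that its entries are integers, bounded by a number $v_{\max}$ computable from the parameters. Replace each index $x$ by $v_x^2$ copies, and put the entry $(N_0)_{xy}/(v_xv_y)$ between every copy of $x$ and every copy of $y$. The resulting matrix $N_1$ is symmetric and doubly stochastic. Its eigenvalues are those of $N_0$ together with zeros, and its order is at most $2m_2v_{\max}^2$. Its entries are multiples of $1/D$ for a computable integer $D$, so each row has at most $D$ nonzero entries.

Let $L$ be a large multiple of $D$. For each $1\le j\le D$, choose a set $\Sigma_j\subseteq\{1,\dots,L\}$ of size $jL/D$ such that every nontrivial character $\chi$ of $\mathbb Z_{2L+1}$ satisfies
\[
\Bigl|\sum_{z\in\Sigma_j}\bigl(\chi(z)+\chi(-z)\bigr)\Bigr|=O\bigl(\sqrt{L\log L}\bigr).
\]
A random set of this size works. The sum has mean $-j/D$, and Hoeffding's inequality for sampling without replacement allows a union bound over the $2L$ characters.

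The vertices of $G$ are the pairs $(x,z)$, where $x$ is an index of $N_1$ and $z\in\mathbb Z_{2L+1}$. Join $(x,z)$ to $(y,z')$ if $(N_1)_{xy}=j/D>0$ and $z-z'\in\Sigma_j\cup(-\Sigma_j)$. This graph is simple and regular of degree $d=2L$. The characters split $N_G$ into blocks. The trivial character gives $N_1$, and every other block has norm $O(D\sqrt{(\log L)/L})$. So the fourth powers of the eigenvalues of the other blocks sum to
\[
O\bigl(m_2v_{\max}^2D^4(\log L)^2/L\bigr).
\]
This is at most $\eta m_2$ for a computable choice of $L$. Finally, take $\kappa=1/\bigl(2v_{\max}^2(2L+1)\bigr)$. \qed

\end{document}
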